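\documentclass[12pt,leqno]{article}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{MS}{Theorem (Mansfield, Solovay)}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\mysec}[1]{\refstepcounter{section}%
\section*{\centering\normalsize\normalfont\scshape \S\thesection. #1}}

\title{\bfseries\normalsize A SHORT PROOF OF THE DEFINABLE DAVIES THEOREM}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
T\"ornquist and Weiss proved that all reals are constructible exactly when
each $\Sigma^1_2$ function of two real variables is a pointwise finite sum of
uniformly $\Sigma^1_2$ rectangular functions. We give short proofs of both
implications. The sum is written down as a telescoping series, and the
converse is a Baire category argument on a Cantor set.
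\end{abstract}

\mysec{Introduction}

A \emph{Davies representation} of $f:\R\times\R\to\R$ is a pair of functions
$g,h:\R\times\omega\to\R$ such that, for every $(x,y)$, all but finitely many
of the products $g(x,n)h(y,n)$ vanish and
$$
f(x,y)=\sum_{n=0}^\infty g(x,n)h(y,n).
$$
Davies \cite{davies} showed that every $f$ has one if and only if the
continuum hypothesis holds. Call the representation $\Sigma^1_m$ when $g$ and
$h$ have (lightface) $\Sigma^1_m$ graphs. Our aim is a simpler proof of the
main theorem of \cite{tw1}:

\begin{theorem}[T\"ornquist, Weiss]\label{main}
All reals are constructible if and only if every $\Sigma^1_2$ function
$f:\R\times\R\to\R$ has a $\Sigma^1_2$ Davies representation.
\end{theorem}

In \cite{tw1} the representation is obtained by following Davies' transfinite
recursion. Each step solves an infinite linear system while keeping a family of
supports almost disjoint, and the whole recursion must then be shown to be
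$\Sigma^1_2$. We replace this by a formula. The representation is read off from
an eventually increasing sequence of functions $\omega\to\omega$, and that
sequence is obtained by counting the points of certain finite sets.

The converse in \cite{tw1} first rules out that $\R\cap L$ is countable, using
the Baire property of $\Sigma^1_2$ sets in that case. It then builds a
$\Sigma^1_2$ well-ordering of $\R$ by uniformization, and ends with Mansfield's
theorem on such well-orderings. Later, T\"ornquist and Weiss \cite{tw2} treated
converses of this kind by combining the Mansfield--Solovay perfect set theorem
with Shoenfield absoluteness and counting arguments in a model $L[x]$ with
$\aleph_1^{L[x]}=\aleph_1^L$; see also \cite{steila}. Their partition theorem
\cite[Theorem 1.2]{tw2} gives another route to the converse of
Theorem~\ref{main}. We too use the perfect set theorem, but apply it just once,
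to the graph of the representation. The size of $\R\cap L$ then plays no role,
and there is no need to change models.

\bigskip

{\it Organization}: \S 2 constructs $\Sigma^1_m$ representations from a
strongly $\Delta^1_m$ well-ordering (Theorem~\ref{forward}). \S 3 shows that a
$\Sigma^1_2$ representation of $e^{xy}$ makes all reals constructible
(Theorem~\ref{converse}). These two statements are also due to T\"ornquist and
Weiss; only the proofs are offered as new, and they use no result of \cite{tw1}
or \cite{tw2}.

\mysec{Telescoping argument}

We follow \cite{moschovakis} for effective descriptive set theory. Functions
are total, and a function is $\Sigma^1_m$ if its graph is. A sequence of
functions $\phi_n$ is called $\Sigma^1_m$ if $(x,n)\mapsto\phi_n(x)$ is.

A $\Delta^1_m$ well-ordering $\prec$ of $\R$ is \emph{strongly} $\Delta^1_m$ if
its order type is $\omega_1$ and $\Sigma^1_m$ is closed under the quantifier
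$(\forall z\prec y)$. By work of G\"odel and Addison, $\R\subseteq L$ implies
that there is a strongly $\Delta^1_2$ well-ordering; see \cite[\S 13]{kanamori}.
The spaces $\R$, $\R^\omega$, $\R\times\R^\omega$ and $\omega^\omega$ are
$\Delta^1_1$ isomorphic \cite[3E.7]{moschovakis}, and we use such an
isomorphism to carry $\prec$ over to $\R^\omega$.

Definability will be checked by means of the usual closure properties:
\begin{quote}
$(*)$ The $\Delta^1_m$ relations are closed under Boolean operations, number
quantifiers, substitution of $\Sigma^1_m$ functions and, if $\prec$ is strongly
$\Delta^1_m$, the quantifier $(\forall z\prec y)$.
\end{quote}
(For substitution, write $R(\phi(x))$ as
$(\exists y)(\phi(x)=y\wedge R(y))$, and do the same for $\neg R$.)

\begin{theorem}\label{forward}
Let $\prec$ be a strongly $\Delta^1_m$ well-ordering of $\R$. Then each
$\Sigma^1_m$ function $f:\R\times\R\to\R$ has a $\Sigma^1_m$ Davies
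representation.
\end{theorem}

Fix $\prec$ for the rest of this section. The first lemma produces the
eventually increasing sequence. The idea of doing so by counting finite sets of
predecessors is familiar from Todorcevic's function $\rho$; see
\cite{todorcevic} and the appendix of \cite{cummings}. A cruder count is enough
here.

\begin{lemma}\label{count}
There are $\Sigma^1_m$ sequences of functions $p_k:\R\to\R$ and
$d_n:\R\to\omega$ such that, for all $x,y\in\R$:
\begin{enumerate}
\item[\rm (a)] $\{p_k(x):k\in\omega\}=\{z:z\preceq x\}$;
\item[\rm (b)] if $k<n$, then $d_n(p_k(x))\leq d_n(x)$;
\item[\rm (c)] if $x\prec y$, then $d_n(x)<d_n(y)$ for all large $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(p_k(x))_{k\in\omega}$ be the $\prec$-least element of $\R^\omega$ with
range $\{z:z\preceq x\}$. This gives (a), and the sequence $(p_k)$ is
$\Sigma^1_m$ by $(*)$.

Let $C_n(x)$ be the closure of $\{x\}$ under $p_0,\dots,p_{n-1}$. Since
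$$
C_n(x)=\{x\}\cup\bigcup\{C_n(p_k(x)): k<n,\ p_k(x)\prec x\},
$$
induction on $x$ shows that $C_n(x)$ is a finite subset of $\{z:z\preceq x\}$.
Put
$$
d_n(x)=|C_n(x)|.
$$
For $k<n$ we have $C_n(p_k(x))\subseteq C_n(x)$, which gives (b). If
$x\prec y$, then $x=p_k(y)$ for some $k$, so
$C_n(x)\subseteq C_n(y)\setminus\{y\}$ for all $n>k$. This gives (c).

It remains to see that $(d_n)$ is $\Sigma^1_m$. For $t\in\omega^{<\omega}$ let
$p_t$ be the composition of the maps $p_k$ listed by $t$, with $p_\emptyset$
the identity. The function $(x,t)\mapsto p_t(x)$ is $\Sigma^1_m$, as one sees
by quantifying existentially over the intermediate values. Now $d_n(x)\geq i$
holds if and only if there are $t_1,\dots,t_i\in n^{<\omega}$ for which
$p_{t_1}(x),\dots,p_{t_i}(x)$ are distinct, so $(*)$ applies.
\end{proof}

Next we represent the functions that are supported on one half of
Sierpi\'nski's decomposition of the plane by $\prec$. The point is that,
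knowing $x$, we can eventually recover $f(x,y)$ from the single integer
$d_n(y)$.

\begin{lemma}\label{half}
Suppose that $f:\R\times\R\to\R$ is $\Sigma^1_m$ and that $f(x,y)=0$ whenever
$x\prec y$. Then $f$ has a $\Sigma^1_m$ Davies representation.
\end{lemma}

\begin{proof}
For $x\in\R$ and $n,i\in\omega$ let
$$
u_n(x,i)=
\begin{cases}
f(x,p_k(x)) & \text{if $k<n$ is least with } d_n(p_k(x))=i,\\
0 & \text{if there is no such $k<n$.}
\end{cases}
$$
In particular $u_0=0$. We claim that for every $(x,y)$,
\begin{equation}\label{limit}
u_n(x,d_n(y))=f(x,y)\quad\text{for all large } n.
\end{equation}
If $x\prec y$, then (b) and (c) show that for large $n$ we have
$d_n(p_k(x))\leq d_n(x)<d_n(y)$ for every $k<n$, so both sides of
\eqref{limit} are $0$. If $y\preceq x$, let $k$ be least with $p_k(x)=y$. The
finitely many points $p_j(x)$, $j<k$, differ from $y$, so by (c), for large $n$
none of them satisfies $d_n(p_j(x))=d_n(y)$. For such $n>k$ the left side of
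\eqref{limit} is $f(x,p_k(x))=f(x,y)$. This proves the claim.

Identify $\omega$ with $\omega^3$ by a recursive bijection
$\langle\cdot,\cdot,\cdot\rangle$, and define
\begin{align*}
g(x,\langle n,i,j\rangle)&=u_{n+1}(x,j)-u_n(x,i),\\
h(y,\langle n,i,j\rangle)&=
\begin{cases}
1 & \text{if } d_n(y)=i \text{ and } d_{n+1}(y)=j,\\
0 & \text{otherwise.}
\end{cases}
\end{align*}
By $(*)$, the functions $u$, $g$ and $h$ are $\Sigma^1_m$. Fix $(x,y)$. For
each $n$ there is exactly one pair $(i,j)$ with
$h(y,\langle n,i,j\rangle)\neq0$, and the corresponding product is
$$
u_{n+1}(x,d_{n+1}(y))-u_n(x,d_n(y)).
$$
By \eqref{limit} these differences vanish for large $n$, and since $u_0=0$
their sum telescopes to $f(x,y)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{forward}]
Let $f_0(x,y)=f(x,y)$ for $y\preceq x$, let $f_1(x,y)=f(y,x)$ for $y\prec x$,
and let both functions be $0$ elsewhere. They are $\Sigma^1_m$ by $(*)$, so
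Lemma~\ref{half} gives them $\Sigma^1_m$ representations $(g_0,h_0)$ and
$(g_1,h_1)$. Then
$$
f(x,y)=f_0(x,y)+f_1(y,x)
=\sum_{n=0}^\infty g_0(x,n)h_0(y,n)+\sum_{n=0}^\infty h_1(x,n)g_1(y,n),
$$
and interleaving the two series gives the required representation of $f$.
\end{proof}

\begin{remark}
With the definability clauses deleted, this section proves Davies' theorem that
the continuum hypothesis gives a representation of every $f$.
\end{remark}

\mysec{The converse}

\begin{theorem}\label{converse}
If $e^{xy}$ has a $\Sigma^1_2$ Davies representation, then all reals are
constructible.
\end{theorem}

The set theory we need is the following classical result; see
\cite[25.23]{jech} or \cite[21.1]{miller}.

\begin{MS}
A $\Sigma^1_2$ subset of $\omega^\omega$ that has a non-constructible element
contains a non-empty perfect set.
\end{MS}

Our first lemma is a routine consequence. By a \emph{Cantor set} we mean a
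homeomorphic copy of $2^\omega$.

\begin{lemma}\label{continuous}
Suppose that there is a non-constructible real. Then every $\Sigma^1_2$
function $\phi:\R\to\R^\omega$ has a continuous restriction to some Cantor set
$P\subseteq\R$.
\end{lemma}

\begin{proof}
Let $G$ be the graph of $\phi$, and let $\pi:\omega^\omega\to\R\times\R^\omega$
be a $\Delta^1_1$ isomorphism. Take a real $x\notin L$. Then
$a=\pi^{-1}(x,\phi(x))$ is not in $L$, because $x$ is $\Delta^1_1(a)$. So the
$\Sigma^1_2$ set $\pi^{-1}(G)$ contains a non-empty perfect set. The image of
that set under $\pi$ is uncountable and Borel, and therefore contains a Cantor
set $K\subseteq G$.

The projection $K\to\R$ is continuous, and it is injective because $G$ is a
graph. As $K$ is compact, the projection is a homeomorphism onto its range $P$.
Its inverse is $x\mapsto(x,\phi(x))$, so $\phi$ is continuous on $P$.
\end{proof}

The second lemma involves no definability. The test function $e^{xy}$, the rank
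obstruction, and the use of category to bound the length of the sum on a
rectangle all appear in \cite[\S 3]{tw1}. Continuity makes the category step
immediate.

\begin{lemma}\label{category}
Let $(g,h)$ be a Davies representation of $e^{xy}$, and let $P\subseteq\R$ be a
Cantor set. Then the functions $g(\cdot,n)$ and $h(\cdot,n)$, $n\in\omega$,
cannot all have continuous restrictions to $P$.
\end{lemma}

\begin{proof}
Suppose they do. Then the sets
$$
F_N=\{(x,y)\in P\times P:(\forall n\geq N)\ g(x,n)h(y,n)=0\},
\qquad N\in\omega,
$$
are closed, and they cover $P\times P$. By the Baire category theorem some
$F_N$ contains a product $U\times V$ of non-empty relatively open subsets of
$P$. As $P$ has no isolated points, $U$ and $V$ are infinite.

Choose $y_0<\dots<y_N$ in $V$. On $U$, the $N+1$ functions $x\mapsto e^{xy_j}$
lie in the span of the $N$ functions $g(\cdot,n)$, $n<N$. So there are reals
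$c_j$, not all zero, such that $\sum_{j\leq N}c_je^{xy_j}=0$ for all $x\in U$.
This sum is real analytic and $U$ has an accumulation point, so the sum
vanishes on all of $\R$. That is impossible, because its last non-zero term
dominates the others as $x\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{converse}]
Let $(g,h)$ be a $\Sigma^1_2$ Davies representation of $e^{xy}$. The function
$$
\phi(x)=(g(x,0),h(x,0),g(x,1),h(x,1),\dots)
$$
is $\Sigma^1_2$, and by Lemma~\ref{category} its restriction to any Cantor set
is discontinuous. By Lemma~\ref{continuous}, every real is constructible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $\R\subseteq L$, apply Theorem~\ref{forward} to a strongly $\Delta^1_2$
well-ordering of $\R$. The other implication follows from
Theorem~\ref{converse}, since $e^{xy}$ is a $\Delta^1_1$ function.
\end{proof}

\begin{remark}
A Baire or Lebesgue measurable map $\R\to\R^\omega$ has a continuous
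restriction to some Cantor set. Hence Lemma~\ref{category} also recovers
\cite[Lemma 3.4]{tw1}, which says that $e^{xy}$ has no Baire measurable and no
Lebesgue measurable Davies representation.
\end{remark}

\end{document}
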